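# A short proof of the classification of transitive ovoids of Hermitian polar spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Li classified the transitive ovoids of finite Hermitian polar spaces. We give a shorter proof. Counting the fixed points of one Baer involution gives an inequality that leaves only the Singer orbit and three small spaces. We treat $H(3,5^2)$ and $H(3,8^2)$ by hand, using a single line in each. This replaces all the computer searches in the earlier proof, and it shows that $H(3,8^2)$ has three sporadic transitive ovoids rather than two.

## 1. Introduction

Let $q=p^d$ with $p$ prime, and let $n\ge3$. An *ovoid* of the Hermitian polar space $H(n,q^2)$ is a set of points meeting every generator (maximal totally singular subspace) exactly once. For odd $n$, this is the same as a set of $q^n+1$ pairwise non-perpendicular points. An ovoid is *transitive* if its stabiliser in $\Gamma=\mathrm{P\Gamma U}(n+1,q^2)$ is transitive on it.

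**Theorem.** *If $O$ is a transitive ovoid of $H(n,q^2)$, then $n=3$ and $O$ is projectively equivalent to one of the following:*

1. *a classical ovoid $H(2,q^2)$, with full stabiliser $\mathrm{\Gamma U}(3,q^2)$;*
2. *the Singer-type ovoid, for even $q$, with full stabiliser $\mathbb Z_{q^3+1}:6d$ if $q>2$;*
3. *the exceptional ovoid of $H(3,5^2)$, with full stabiliser $\mathbb Z_2\times(\mathbb Z_3\times\mathrm{PSL}(2,7)):2$;*
4. *an ovoid of $H(3,8^2)$ with full stabiliser $\mathbb Z_{57}:9$;*
5. *an ovoid of $H(3,8^2)$ with full stabiliser $\mathbb Z_{57}:18$.*

*There is exactly one equivalence class of type 4, and there are exactly two of type 5.*

### Previous work

Cossidente and Korchmáros [4] constructed the Singer-type ovoids and classified the linearly transitive ovoids of $H(3,q^2)$ for even $q$. Bamberg and Penttila [1] settled the case of an insoluble group. Feng and Li [5] settled the soluble case and obtained the list 1–5. Theirs is the only earlier proof I know.

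Their treatment of the soluble case uses a classification of linear groups with primitive divisors, Kloosterman sum estimates, Moorhouse's $p$-rank bound with Stirling's formula, a parameter search for the primes below 45, and Magma searches in six polar spaces.

### What is new

The proof below uses none of those tools.

* Proposition 2 gives one inequality for all odd $n$ and all $q$. Its lower bound has order $q^{(n-1)/2}$, whereas the corresponding bounds in [5] have order at most $q$. Large dimensions therefore need no separate argument.
* A count of monomials replaces the Kloosterman sums.
* The reduction to a Singer normaliser needs only a classical theorem of Itô.
* The cases $q=5$ and $q=8$ are done by hand, including the existence and stabilisers of the ovoids of types 4 and 5.

The last sentence of the Theorem is also new. Example 3.2 of [5] reports only one class of type 5. Section 7 verifies the additional class by a second method.

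The field model comes from [5], as does the idea of applying a parity argument to the union of the Singer translates of $O$. No result of [5] is used.

### Quoted results

Apart from textbook facts, we use the following. The first four are also inputs to [5].

* **Thas [7].** $H(n,q^2)$ has no ovoid for even $n\ge4$.
* **Brouwer–Wilbrink [3].** $H(3,2^2)$ has exactly two classes of ovoids.
* **Bamberg–Penttila [1].** An ovoid of $H(n,q^2)$ with an insoluble transitive group is a classical ovoid of $H(3,q^2)$ or the exceptional ovoid of $H(3,5^2)$. The latter is transitive and has the stabiliser given in item 3.
* **Zsigmondy [8].** If $k\ge3$ and $(p,k)\ne(2,6)$, there is a prime modulo which $p$ has order $k$.
* **Itô [6].** Let $r$ be a prime. A finite soluble complex linear group of degree less than $r-1$ has a normal Sylow $r$-subgroup.

## 2. Reduction to a Singer normaliser

From now on $n=2m+1$. Put $E=\mathbb F_{q^{2n}}$ and $K=\mathbb F_{q^n}$. For $y\in E$ write $\bar y=y^{q^n}$ and $N(y)=y\bar y$. Let $\operatorname{Tr}$ be the trace from $E$ to $\mathbb F_{q^2}$. Since $n$ is odd, it restricts to the trace from $K$ to $\mathbb F_q$.

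We realise $H(n,q^2)$ on $V=\mathbb F_{q^2}\oplus E$ with the Hermitian form
$$h\big((a,y),(a',y')\big)=a\overline{a'}-\operatorname{Tr}(y\overline{y'}).$$
Let $P=\langle(1,0)\rangle$. The singular points outside $P^\perp$ are the points $\langle(1,y)\rangle$ with $\operatorname{Tr}N(y)=1$. **We identify such a point with $y$.**

Let $C=\{c\in E:N(c)=1\}$, a cyclic group of order $q^n+1$. Let $G=C:\operatorname{Aut}(E)\le\Gamma$ be the group of maps
$$(a,y)\mapsto(a^\alpha,cy^\alpha),\qquad c\in C,\ \alpha\in\operatorname{Aut}(E).$$

Suppose for the rest of this section that $(n,q)\ne(3,2)$. Choose a prime $r$ modulo which $p$ has order $2nd$. Then $r>2nd$ and $r\mid q^n+1$. Let $R$ be the subgroup of order $r$ in $C$.

**Lemma 1.**

(a) *The $R$-invariant subspaces of $V$ are $0$, $P$, $P^\perp$ and $V$. The Sylow $r$-subgroups of $\Gamma$ are cyclic.*

(b) *The normaliser of $R$ in $\Gamma$ is $G$.*

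(c) *Every soluble subgroup $S\le\Gamma$ containing $R$ lies in $G$.*

*Proof.* (a) We have $\mathbb F_p[R]=E$, so $P$ and $P^\perp$ are non-isomorphic irreducible $R$-modules. This gives the first claim. Next,
$$|\Gamma|=2d\,q^{n(n+1)/2}\prod_{i=2}^{n+1}\big(q^i-(-1)^i\big).$$
As $-q$ has order $n$ modulo $r$, only the factor $q^n+1$ is divisible by $r$. So $C$ contains a Sylow $r$-subgroup.

(b) Clearly $G$ normalises $R$. Conversely, represent an element of the normaliser by a semilinear isometry $f$. Since $r\nmid q+1$, it normalises $R$ as a linear group. It therefore preserves $P$ and $P^\perp$, and we may scale it to fix $(1,0)$.

Conjugation by $f$ induces an automorphism $\alpha$ of the ring $\mathbb F_p[R]=E$ of operators on $P^\perp$. Hence $f(a,y)=(a^\alpha,cy^\alpha)$ for some $c$. Preservation of $h$ gives $N(c)=1$.

(c) Let $A$ be the group of linear isometries whose images lie in $S$, and let $F$ be its Fitting subgroup. The fixed space $W$ of $O_p(A)$ is $R$-invariant, hence nondegenerate by (a). So the $p$-group $O_p(A)$ fixes no nonzero vector of $W^\perp$. This forces $W^\perp=0$ and $O_p(A)=1$.

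Thus $FR$ has order prime to $p$, and so it has a faithful complex representation of degree $n+1<r-1$. By Itô's theorem its Sylow $r$-subgroup, which is cyclic, is normal. The $r'$-part of $F$ is a normal complement, so $R$ centralises $F$.

The Fitting subgroup of a soluble group contains its centraliser. Hence $R$ is the unique subgroup of order $r$ in $F$. So $R$ is characteristic in $A$ and normal in $S$, and (b) applies. ∎

## 3. The key inequality

In this section, $Y$ is an ovoid disjoint from $P^\perp$ on which a subgroup $S\le G$ is transitive. Put
$$U=N(Y),\qquad t=|U|,\qquad T=CY=N^{-1}(U),\qquad \delta=\gcd(2,q-1).$$
The group $S$ acts transitively on $U$ through $\operatorname{Aut}(K)$, and the fibres of $N:Y\to U$ have equal size. Hence
$$t\mid\gcd(nd,\,q^n+1).\tag{1}$$
Each point of $T$ lies in the ovoid $cY$ for exactly $|C|/t$ elements $c\in C$. Counting the points of these ovoids on a generator shows that
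$$\text{every generator contains exactly $t$ points of $T$.}\tag{2}$$

**Proposition 2.** *Either $q$ is even and $Y=C$, or $\delta t\ge q^m+1$.*

*Proof.* If $q$ is even and $1\in U$, then $U=\{1\}$ and $Y=C$. Exclude this case.

For $z\in E$ with $\kappa=N(z)\in\mathbb F_q^*$, consider the Baer involution
$$\sigma_z:(a,y)\mapsto\big(\bar a,(z/\bar z)\,\bar y\big).$$
It preserves $N$, and hence $T$. Its fixed vectors form the $\mathbb F_q$-space $V_z=\mathbb F_q\oplus zK$. Its fixed points in $T$ are the points $zx$ with $x\in K$ and $\kappa x^2\in U$. There are at most $\delta t$ of them.

*Step 1. For suitable $\kappa$, there is a nonempty family $\mathcal F$ of $\sigma_z$-invariant generators such that each fixed point in $T$ lies in exactly $|\mathcal F|/(q^m+1)$ of them.*

Take for $\mathcal F$ the $\mathbb F_{q^2}$-spans of the totally singular $(m+1)$-subspaces of $V_z$. The vector $(a,zx)\in V_z$ is singular exactly when $a^2-\kappa\operatorname{Tr}(x^2)=0$.

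For even $q$, take $z=1$. The singular vectors form the space $\langle(1,1)\rangle\perp K_0$, where $K_0=\{(0,x):x\in K,\ \operatorname{Tr}x=0\}$ is a nondegenerate symplectic space of dimension $2m$. The members of $\mathcal F$ correspond to the totally isotropic $m$-subspaces of $K_0$. So each singular point of $V_z$ other than $\langle(1,1)\rangle$ lies in a proportion $(q^m-1)/(q^{2m}-1)$ of them. The point $\langle(1,1)\rangle$ is not in $T$.

For odd $q$, the discriminant of $a^2-\kappa\operatorname{Tr}(x^2)$ is a nonzero constant times $\kappa^n$. As $n$ is odd, we can choose $\kappa$ to make this form hyperbolic. The quadric $Q^+(2m+1,q)$ has $q^m+1$ times as many points as one of its generators, and every point lies on equally many generators. This proves Step 1.

When $q$ is an odd square, we may and do take $\kappa=1$. Indeed, $K$ then has an $\mathbb F_q$-basis inside $\mathbb F_{q^{n/2}}$. In this basis the discriminant lies in $\mathbb F_{\sqrt q}$, so it and its negative are squares in $\mathbb F_q$.

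*Step 2. For suitable $z$ of norm $\kappa$, every member of $\mathcal F$ contains a fixed point in $T$.*

If $t$ is odd, this follows from (2), since an involution on a set of odd size has a fixed point.

If $t$ is even, then $q$ is an odd square by (1), so $\kappa=1$. Also $S$ contains a map $y\mapsto cy^{p^j}$ whose field automorphism has order 2 on $K$, and hence order 4 on $E$. Its square is $y\mapsto c^{1+p^j}\bar y$. This is $\sigma_z$ for $z=c^{(1+p^j)/2}\in C$. So $\sigma_z$ preserves $Y$, and it fixes the unique point of $Y$ on each member of $\mathcal F$.

By Steps 1 and 2, $\sigma_z$ has at least $q^m+1$ fixed points in $T$. ∎

**Corollary 3.** *Either $q$ is even and $Y=C$, or $n=3$, $q\in\{2,5,8\}$ and $t=3d$.*

*Proof.* Suppose $\delta t\ge q^m+1$. Since $t\le nd\le3md$, we have $p^{md}+1\le3\delta md$. So $md\le3$ if $p=2$, and $p^{md}\in\{3,5,9\}$ if $p$ is odd. In these nine cases, compare the lower bound on $t$ with (1):

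| $(n,q)$ | (3,2) | (3,4) | (3,8) | (5,2) | (7,2) | (3,3) | (3,5) | (3,9) | (5,3) |
|---|---|---|---|---|---|---|---|---|---|
| $(q^m+1)/\delta$ | 3 | 5 | 9 | 5 | 9 | 2 | 3 | 5 | 5 |
| $\gcd(nd,q^n+1)$ | 3 | 1 | 9 | 1 | 1 | 1 | 3 | 2 | 1 |

Only the three stated cases remain. ∎

## 4. The Singer orbit

**Lemma 4.** *For even $q$, the set $C$ is an ovoid if and only if $n=3$.*

For $n=3$, this is the *Singer-type ovoid*.

*Proof.* The set $C$ is an ovoid exactly when $\operatorname{Tr}c\ne1$ for all $c\in C\setminus\{1\}$. Note that $(\operatorname{Tr}c)^q=\operatorname{Tr}(c^{-1})$ for $c\in C$.

Let $n=3$, and let $\nu$ be the norm from $E$ to $\mathbb F_{q^2}$. If $\operatorname{Tr}c=1$, then
$$\nu(1+c)=1+\operatorname{Tr}c+\nu(c)\big(\operatorname{Tr}(c^{-1})+1\big)=0,$$
so $c=1$.

Conversely, suppose $C$ is an ovoid. Put $f(c)=(1+\operatorname{Tr}c)(1+\operatorname{Tr}(c^{-1}))\in\mathbb F_q$. Then
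$$1+\prod_{i=0}^{d-1}f(c)^{2^i}=1+f(c)^{q-1}=\sum_{j=0}^{q^n}c^j\qquad(c\in C),$$
because the last two expressions are both the indicator function of $\{1\}$.

The expansion of $f$ has $(n+1)^2$ monomials, of which $n+1$ are constant. So $f$, and each $f^{2^i}$, involves at most $n^2+n+1$ characters $c\mapsto c^j$, counting the trivial one. The left side thus involves at most $(n^2+n+1)^d$ characters. Distinct characters are linearly independent, so $2^{nd}+1\le(n^2+n+1)^d$. This forces $n<5$. ∎

The argument for $n=3$ is essentially that of [5, Lemma 2.2]. The count for the converse is in the spirit of the $p$-rank method of [2].

## 5. The cases $q=5$ and $q=8$

Keep the notation of Section 3, with $n=3$, $q\in\{5,8\}$ and $t=3d$. Thus $U$ is a full orbit of $\operatorname{Aut}(K)$.

The norm $\nu:E\to\mathbb F_{q^2}$ acts on $C$ as $c\mapsto c^{q^2-q+1}$. Its kernel $D$ in $C$ has index $q+1$. By transitivity, $|C:S\cap C|$ divides $\gcd(6d,q^3+1)=q+1$, so $D\le S$. Hence $Y$ is a union of $D$-orbits. The $D$-orbit of $y$ is determined by the pair $(N(y),\nu(y))$.

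In each case we choose $a,b\in K^*$ with $\operatorname{Tr}(a^2)=1$ and $\operatorname{Tr}(ab)=\operatorname{Tr}(b^2)=0$. Then $\ell=\langle(1,a),(0,b)\rangle$ is a generator. Its points outside $P^\perp$ are $y_\lambda=a+\lambda b$, for $\lambda\in\mathbb F_{q^2}$.

Every element of $K$ of trace 1 is uniquely of the form
$$[s,w]:=a^2+s\,ab+w\,b^2\qquad(s,w\in\mathbb F_q),$$
and $N(y_\lambda)=[\lambda+\bar\lambda,\lambda\bar\lambda]$. So the points of $\ell$ of norm $[s,w]$ are governed by the polynomial $X^2-sX+w$:

* if it is irreducible over $\mathbb F_q$, there are two such points, $y$ and $\bar y$;
* if it has a double root, there is one, and it lies in $K$;
* otherwise there are none.

### 5.1. The case $q=5$

**Lemma 5.** *For $q=5$ there is at most one possibility for $Y$, up to multiplication by $C$.*

*Proof.* Let $b$ be a root of the irreducible polynomial $X^3+X^2+3X+1$, and let $a=b^2$. Newton's identities give $\operatorname{Tr}b^2=\operatorname{Tr}b^3=0$ and $\operatorname{Tr}b^4=1$. We have
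$$b^5=b^3+3,\quad b^{10}=b^3+3b^2,\quad b^{15}=b^3+2b^2,\quad b^{20}=b^4-b^3.$$
From these relations and from $y_\lambda=b(b+\lambda)$ we get
$$[s,w]^5=[s+w-1,\ 2s+3w],\qquad \nu(y_\lambda)=1+2\lambda+\lambda^2-\lambda^3.$$

By (2), $|\ell\cap T|=3$. As this is odd, $U$ contains one of the five elements $[2\lambda,\lambda^2]$ with $\lambda\in\mathbb F_5$. This leaves four orbits:

| $U$ | number of points of $\ell$ of each norm |
|---|---|
| $[0,0],\ [4,0],\ [3,3]$ | 1, 0, 2 |
| $[2,1],\ [2,2],\ [3,0]$ | 1, 0, 0 |
| $[4,4],\ [2,0],\ [1,4]$ | 1, 0, 1 |
| $[3,1],\ [3,4],\ [1,3]$ | 1, 2, 0 |

The second and third contradict (2). In the fourth, the two points of norm $[3,4]$ have $\lambda^2=3\lambda+1$, so both have $\nu=-1$. These two collinear points then lie in one $D$-orbit, hence in one ovoid $cY$, which is impossible.

So $U=\{u_0,u_1,u_2\}$ with $u_i=[0,0]^{25^i}$. The point of $\ell$ of norm $u_0$ has $\nu=1$. The two points of norm $u_1=[3,3]$ have $\lambda^2=3\lambda+2$, so $\nu=2-\lambda$. These two values are the roots $\zeta^{\pm1}$ of $X^2-X+1$, and have order 6.

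For $i\in\mathbb Z_3$, let $A_i$ be the set of $j\in\mathbb Z_6$ such that $Y$ contains the $D$-orbit with invariants $(u_i,\zeta^j)$. Then $|A_i|=42/21=2$. Each image of $\ell$ under a map $y\mapsto cy^{25^i}$ meets $Y$ once. Therefore
$$\mathbb Z_6=A_i\sqcup(A_{i+1}+1)\sqcup(A_{i+1}-1).$$
By disjointness, the two elements of $A_{i+1}$ do not differ by $\pm2$. If they differ by $\pm1$, then $A_i=A_{i+1}+3$. Three such steps give $A_i=A_i+3$, a contradiction. Hence $A_0=A_1=A_2=\{j,j+3\}$ for some $j$, and multiplying by an element of $C$ makes $j=0$. ∎

### 5.2. The case $q=8$

Write $\mathbb F_8=\mathbb F_2(g)$, with
$$g^3=g+1,\quad g^4=g^2+g,\quad g^5=g^2+g+1,\quad g^6=g^2+1.$$
Take $a=1$, and let $b$ be a root of the irreducible polynomial $X^3+X+g$. Then
$$[s,w]^2=[gw^2,\ s^2+w^2],\qquad\nu(y_\lambda)=1+\lambda^2+g\lambda^3.\tag{3}$$

Choose $\zeta$ of order 9 with $\zeta+\zeta^{-1}=g$. Then
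$$\zeta^\theta+\zeta^{-\theta}=0,\ g,\ g^2,\ 1,\ g^4\quad\text{for}\quad\theta=0,1,2,3,4.$$
Since $E^*=K^*\times C$, we can define a homomorphism $\chi:E^*\to\mathbb Z_9$ by $\zeta^{\chi(xc)}=\nu(c)$ for $x\in K^*$ and $c\in C$. The $D$-orbit of $y$ is determined by $(N(y),\chi(y))$, and $\chi(\bar y)=-\chi(y)$.

**The points of $\ell$.** For $0\le k\le6$, consider the Galois orbit $u_i=[0,g^k]^{2^i}$, $i\in\mathbb Z_9$. There is one point of $\ell$ of norm $u_0$, namely $1+g^{4k}b$. It has $\chi=0$, and its $\nu$-value is
$$\rho_k=1+g^k+g^{5k+1}.$$
There is no point of $\ell$ of norm $u_8=[g^{4k},0]$.

For $1\le i\le7$, write $u_i=[s,w]$. There are points of $\ell$ of this norm exactly when $w/s^2$ has absolute trace 1, that is, when $w/s^2\in\{1,g^3,g^5,g^6\}$. In that case the two points have $\chi=\pm\theta_i$. Computing $\nu(y)+\nu(\bar y)$ from (3) gives
$$\zeta^{\theta_i}+\zeta^{-\theta_i}=\frac{s^2+gs^3+gsw}{\rho_k^{2^i}}.\tag{4}$$

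In the table, a pair of digits $xy$ means $u_i=[g^x,g^y]$. The number in parentheses is $\theta_i$, when the two points exist. The pairs in row 0 come from (3). Those in row $k$ are obtained by adding $2^ik$ to both digits modulo 7.

| $k$ | $\rho_k$ | $i=1$ | $2$ | $3$ | $4$ | $5$ | $6$ | $7$ |
|---|---|---|---|---|---|---|---|---|
| 0 | $g$ | 10 (2) | 16 | 63 (2) | 01 | 36 (2) | 61 (3) | 33 |
| 1 | $g^4$ | 32 (2) | 53 (1) | 04 | 23 (3) | 03 (4) | 02 | 55 |
| 2 | $g^3$ | 54 | 20 (4) | 15 (3) | 45 | 40 (0) | 13 | 00 (1) |
| 3 | $g^4$ | 06 (3) | 64 (2) | 26 | 60 | 14 | 24 (3) | 22 (0) |
| 4 | $g^4$ | 21 | 31 | 30 | 12 (1) | 51 (2) | 35 (4) | 44 (2) |
| 5 | $1$ | 43 | 05 (4) | 41 (1) | 34 (2) | 25 | 46 (3) | 66 |
| 6 | $g^5$ | 65 (2) | 42 | 52 (1) | 56 (0) | 62 | 50 | 11 (4) |

For example, for $k=5$ and $i=2$, formula (4) gives $1+g+g^6=g^4$, so $\theta_2=4$.

The seven orbits contain all 63 elements of trace 1 other than $1$. So $U$ is one of them.

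**The candidates.** Each fibre of $Y\to U$ has 57 points, so it is a single $D$-orbit. After multiplying $Y$ by an element of $C$, we may assume that $\chi=0$ on the fibre over $u_0$.

The image of $S$ in $\operatorname{Aut}(E)\cong\mathbb Z_{18}$ has order divisible by 9. So $S$ contains a map $y\mapsto cy^4$. Put $\varepsilon=\chi(c)$. This map sends the invariants $(u_i,j)$ to $(u_{i+2},4j+\varepsilon)$. Hence $Y$ equals
$$Y(k,\varepsilon)=\bigcup_{i\in\mathbb Z_9}\{y:N(y)=u_i,\ \chi(y)=\varepsilon e_i\},$$
where
$$(e_0,\dots,e_8)=(0,8,1,6,5,7,3,2,4)$$
is the solution of $e_0=0$, $e_{i+2}=4e_i+1$ in $\mathbb Z_9$.

Conversely, each $Y(k,\varepsilon)$ is an orbit of the group $S_\varepsilon$ generated by $D$ and such a map. The map $y\mapsto\bar y$ interchanges $Y(k,\varepsilon)$ and $Y(k,-\varepsilon)$.

**Lemma 6.** *The set $Y(k,\varepsilon)$ is an ovoid exactly when $(k,\varepsilon)$ is $(0,\pm3)$, $(1,0)$ or $(5,0)$. Its stabiliser in $G$ is $\mathbb Z_{57}:9$ in the first case and $\mathbb Z_{57}:18$ in the other two.*

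*Proof.* The group $S_\varepsilon C$ consists of all maps $y\mapsto cy^{4^j}$ with $c\in C$ and $j\in\mathbb Z_9$. Its order $9\cdot513$ equals the number of generators.

Suppose such a map fixes $\ell$. It fixes $1$, the only point of $\ell$ of norm 1, so $c=1$. It then sends $1+b$ to a point of $\ell$ in $K$, so $[0,1]^{4^j}$ has first coordinate $0$. Row 0 gives $j=0$. Thus $S_\varepsilon C$ is regular on generators.

It follows that $Y(k,\varepsilon)$ is an ovoid exactly when it meets each $c\ell$, $c\in C$, once. For a point $y$ of norm $u_i$, we have $cy\in Y(k,\varepsilon)$ exactly when $\chi(c)=\varepsilon e_i-\chi(y)$. So the ovoid condition is:
$$\text{the nine residues }\ 0,\ \ \varepsilon e_i\pm\theta_i\ \text{ are distinct modulo }9.\tag{5}$$
Here $i$ runs over the four columns with parentheses in row $k$.

Rows 2, 3 and 6 fail because some $\theta_i$ is $0$. Summing the residues in (5) gives $\varepsilon\sum e_i\equiv0\pmod9$. In rows 0, 1, 4, 5 the sums $\sum e_i$ are $6,3,8,6$ modulo 9. Hence $3\mid\varepsilon$, and $\varepsilon=0$ in row 4.

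For $\varepsilon=0$, condition (5) says that the $\theta_i$ are $1,2,3,4$ in some order. This holds exactly in rows 1 and 5.

For $\varepsilon=3$, row 1 fails because $3e_4+\theta_4=0$. Row 5 fails because $3e_2-\theta_2=3e_3-\theta_3$. Row 0 gives $0$ and the pairs $\{4,8\},\{2,7\},\{1,5\},\{3,6\}$, so it succeeds.

The stabiliser in $G$ contains $S_\varepsilon$ and meets $C$ in $D$. So its order is $57\cdot18$ if it contains a map $y\mapsto c\bar y$, and $57\cdot9$ otherwise. For such a map, the fibre over $u_0$ forces $\chi(c)=0$, and the fibre over $u_2$ then forces $\varepsilon=0$.

If $\varepsilon=0$, the map $y\mapsto y^2$ generates a complement to $D$ of order 18. If $\varepsilon=\pm3$, the map $y\mapsto c^{-1}(cy)^4$ with $\chi(c)=\pm1$ generates a complement of order 9. ∎

## 6. Proof of the Theorem

By Thas's theorem, $n$ is odd.

**The case $(n,q)=(3,2)$.** The ovoid $C$ spans $V$, because the vectors $(1,c)$ sum to $(1,0)$ and $C$ spans $E$. So it is not classical. By Brouwer–Wilbrink, every ovoid is of type 1 or 2. Assume now that $(n,q)\ne(3,2)$.

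**The exceptional ovoid is the ovoid of Lemma 5.** Its stabiliser $M$ has order 2016 and has eight subgroups of order $r=7$. By Lemma 1 we may assume $R\le M$, and then $|M\cap G|=2016/8=252$.

The ovoid is not classical, so it has a point $y$ outside $P^\perp$. We have $|M_y|=16$, while $|G_y|$ divides 6 because $G_y\cap C=1$. So the orbit of $y$ under $M\cap G$ has at least $252/2=126$ points. Thus $M\cap G$ is transitive on the ovoid, and Corollary 3 and Lemma 5 apply to it.

**The list is complete.** Let $O$ be a transitive ovoid with stabiliser $S$. By Bamberg–Penttila we may assume that $S$ is soluble. As $r$ divides $|S|$, Lemma 1 lets us assume that $R\le S\le G$.

If $O$ meets $P^\perp$, then it lies in $P^\perp$ by transitivity. It is then an ovoid of the induced space $H(n-1,q^2)$. By Thas's theorem $n=3$, and $O$ is classical.

Otherwise Corollary 3 and Lemmas 4–6 apply. They show that $n=3$ and that $O$ is equivalent to the Singer-type ovoid, to the exceptional ovoid, or to one of $Y(0,3)$, $Y(1,0)$, $Y(5,0)$.

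**Stabilisers.** The stabiliser of a classical ovoid is that of a nondegenerate plane, namely $\mathrm{\Gamma U}(3,q^2)$.

The ovoids $C$, $Y(0,3)$, $Y(1,0)$ and $Y(5,0)$ are $R$-invariant, and they do not lie in $P^\perp$, the only $R$-invariant plane. So they are not classical. Their stabilisers are therefore soluble by Bamberg–Penttila, and lie in $G$ by Lemma 1(c). For $C$ this gives $G=\mathbb Z_{q^3+1}:6d$. For the other three it gives the groups in Lemma 6.

**Inequivalence.** In each of the last three stabilisers, $R$ is the only subgroup of order $r$. An equivalence between two of these ovoids would therefore normalise $R$, and so lie in $G$. But $G$ preserves the Galois orbit $U$, and the three orbits are different. ∎

## 7. A second check of the additional ovoid

This section is not needed for the proof. For $Y(5,0)$ we have $\rho_5=1$, so $\nu(u_i)=1$ and each $u_i$ has order 73. The two ovoids in [5, Example 3.2] contain the points $\gamma^{39}$ and $\gamma^{109}$, where $\gamma$ generates $K^*$. The norms of these points have order 511. By the last paragraph of Section 6, $Y(5,0)$ is equivalent to neither ovoid.

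Here is a proof that $Y(5,0)$ is an ovoid which does not use the values $\theta_i$. If $z\in E\setminus\{1\}$ and $\operatorname{Tr}z=\nu(z)=1$, then $z+1$ has characteristic polynomial $X^3+\beta X+\beta$ over $\mathbb F_{64}$, where $\beta=\nu(z+1)$. Therefore
$$z=(z+1)^3/\nu(z+1).\tag{6}$$

Let $y,y'\in Y(5,0)$ be perpendicular, with norms $u_i,u_j$, and put $z=y\overline{y'}$. Then $\operatorname{Tr}z=\nu(z)=1$ and $z\bar z=u_iu_j$. Also $z\ne1$, since $-1$ is not a power of 2 modulo 73.

Apply (6) to $z,\bar z,u_i,u_j$. Cubing is injective on $K^*/\mathbb F_8^*$, so $(z+1)(\bar z+1)$ is a scalar multiple of $(u_i+1)(u_j+1)$. Each of the four factors has trace 0, so it is $b$ times a polynomial in $b$ of degree at most 1 over $\mathbb F_{64}$. Since $1,b,b^2$ are independent, unique factorisation shows that $z+1$ is a scalar multiple of $u_i+1$ or $u_j+1$.

By (6), $z\in\{u_i,u_j\}$. Then $z^2=z\bar z=u_iu_j$, so $z=u_i=u_j$ and $y=y'$. Thus the 513 points of $Y(5,0)$ are pairwise non-perpendicular.
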